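\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The failure of Wermer's condition]{The sharp failure of Wermer's condition for weighted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$, let $q:=p/(p-1)$, and let $w$ be a weight on a $\sigma$-compact locally compact group $G$. Wermer's condition, that $(w^{-q}*w^{-q})/w^{-q}$ be bounded, implies that $L^p(G,w)$ is a convolution algebra. Morneau-Gu\'erin and Ransford showed that the converse fails on $\ZZ$. On which groups does it fail, and by how much? We show that it fails on every non-compact $G$, even for continuous, symmetric, submultiplicative weights. On every countably infinite group, Wermer's condition can fail while $\ell^t(G,w)$ is an algebra for all $1\le t<2p$, and this range is optimal. On $\ZZ$, such a weight can be even, increasing in $|x|$ and of polynomial growth.
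\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a $\sigma$-compact locally compact group with identity $e$ and left Haar measure. Countable groups are given the discrete topology and counting measure. A weight is a measurable function $w:G\to(0,\infty)$. For $1\le p<\infty$, the space $L^p(G,w)$, written $\ell^p(G,w)$ if $G$ is discrete, is defined by the norm $\|f\|_{p,w}:=\|fw\|_p$. It is an algebra under the convolution
\[
(f*g)(x):=\int_G f(y)g(y^{-1}x)\,dy
\]
precisely when
\[
A_p(w):=\sup\{\|f*g\|_{p,w}:~f,g\ge0,\ \|f\|_{p,w}\le1,\ \|g\|_{p,w}\le1\}
\]
is finite (cf.\ \cite[Proposition~3.3]{MR20}). We write $t'$ for the index conjugate to $t$, and always $q:=p'$. Set
\[
B_p(w):=\esssup_{x\in G}\Bigl\|y\mapsto\frac{w(x)}{w(y)w(y^{-1}x)}\Bigr\|_q .
\]
For $p>1$, this equals $\|(w^{-q}*w^{-q})/w^{-q}\|_\infty^{1/q}$. The standard way to produce algebras goes back to Wermer \cite{We54}.

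\begin{theorem}\label{T:basic}
We have $A_p(w)\le B_p(w)$. Thus $L^p(G,w)$ is an algebra whenever $B_p(w)<\infty$.
\end{theorem}

Morneau-Gu\'erin and Ransford \cite[Theorem~1.2]{MR26} recently proved that, for each $1<p<\infty$, the converse is false on $\ZZ$. We extend their theorem to all non-compact $G$ and, for discrete groups, we find the exact extent of the failure. A function $f$ is \emph{symmetric} if $f(x^{-1})=f(x)$, and $w$ is \emph{submultiplicative} if $w(yz)\le w(y)w(z)$.

\begin{theorem}\label{T:all}
Let $G$ be a non-compact, $\sigma$-compact, locally compact group, and let $1<p<\infty$. There is a continuous, symmetric, submultiplicative weight $w$ on $G$ such that $L^p(G,w)$ is an algebra and $B_p(w)=\infty$.
\end{theorem}

\begin{theorem}\label{T:sharp}
Let $G$ be a countably infinite group, and let $1<p<\infty$.
\begin{enumerate}[\normalfont(i)]
\item There is a symmetric weight $w$ on $G$ such that $\ell^t(G,w)$ is an algebra for every $1\le t<2p$, and yet $B_p(w)=\infty$.
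\item If $G=\ZZ$, this weight can be chosen increasing on $\ZZ^+$, with
\[
(1+|x|)^6\le w(x)\le(1+|x|)^9\quad(x\in\ZZ).
\]
\item The range in {\normalfont(i)} is optimal: every weight satisfies $B_p(w)\le A_{2p}(w)$.
\end{enumerate}
\end{theorem}

Part (i) is the case $I=[1,2p)$, $J=[1,p)$ of the following complete description of the pair of sets
\[
I(w):=\{t\in[1,\infty):A_t(w)<\infty\},\quad
J(w):=\{t\in[1,\infty):B_t(w)<\infty\}.
\]
On a discrete group, if one of these sets is empty then so is the other.

\begin{theorem}\label{T:pairs}
Let $G$ be a countably infinite group, and let $I,J$ be non-empty subsets of $[1,\infty)$. There is a weight $w$ on $G$ with $I(w)=I$ and $J(w)=J$ if and only if $I$ and $J$ are intervals containing $1$ and
\[
J\subset I\subset[1,2]\cup2J .
\]
In this case $w$ can be chosen symmetric and submultiplicative.
\end{theorem}

Earlier counterexamples were tied to particular domains. On the semigroup $\ZZ^+$, Kerlin and Lambert \cite{KL73} showed that Wermer's condition is necessary if $w(n+1)/w(n)$ is eventually decreasing, and Fricke \cite{Fr78} showed that it is not necessary in general. Kuznetsova gave examples on $\RR$, with weights that are not locally bounded \cite{Ku06}, and on free groups for $p\le2$ \cite{Ku09}. Morneau-Gu\'erin found an example for $p=2$ on an abelian torsion group (see the account in \cite[\S1]{MR26}). The closest work is \cite{MR26}, which covers $\ZZ$ and, through products, all infinite finitely generated abelian groups.

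From \cite{MR26} we take the kernel formulation, the scheme of successive modifications, and the basic mechanism: $N$ well-separated pairs with a common product contribute $N^{1/q}$ to $B_p$, but only $N^{\gamma}$ to $A_p$, where
\[
\gamma:=\max\{0,\,1-2/p\}.
\]
The estimates in \cite{MR26} rely on a polynomial base weight and on the arithmetic of $\ZZ$. We replace these by series of convolution powers, a device that Kuznetsova \cite[Theorem~1.1]{Ku08} used to construct weights that \emph{satisfy} Wermer's condition.

We end with some conventions. The notation $X\lesssim Y$ means $X\le CY$, with $C$ independent of the running variables and indices. `Increasing' is meant in the weak sense, $f^{*n}$ is the $n$-th convolution power, and $(f\otimes g)(y,z):=f(y)g(z)$. Besides the inequalities of H\"older and Young, we use two facts that hold whether or not $G$ is unimodular. With $\check f(x):=f(x^{-1})$, they are
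\[
(f*g)^{\vee}=\check g*\check f
\quad\text{and}\quad
\|f*g\|_\infty\le\|f\|_t\|\check g\|_{t'}\quad(1\le t\le\infty).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof strategy}\label{S:strategy}

This section reduces Theorem~\ref{T:pairs} to two lemmas, which are proved in \S\ref{S:lemmas}. Theorem~\ref{T:sharp}(ii) is proved in \S\ref{S:integers}, and Theorem~\ref{T:all} in \S\ref{S:lc}.

\subsection{Preliminary remarks}

A \emph{kernel} is a non-negative measurable function $K$ on $G\times G$. Put
\[
\Phi_K(F,H)(x):=\int_GK(y,y^{-1}x)F(y)H(y^{-1}x)\,dy .
\]
For $1\le t<\infty$, let $A_t(K)\in[0,\infty]$ be the norm of $\Phi_K:L^t\times L^t\to L^t$. For $1\le t\le\infty$, let
\[
B_t(K):=\esssup_x\|y\mapsto K(y,y^{-1}x)\|_{t'}.
\]
Both quantities are monotone and countably subadditive in $K$. For the kernel $K_w(y,z):=w(yz)/(w(y)w(z))$, they equal $A_t(w)$ and $B_t(w)$.

\begin{lemma}\label{L:basic}
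Let $K$ be a kernel and $1\le t<\infty$. Then $A_t(K)\le B_t(K)$. If $G$ is discrete, then $A_1(K)=B_1(K)=\sup K$, both $A_t(K)$ and $B_t(K)$ increase with $t$, and
\[
B_t(K)\le A_{2t}(K).
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|\Phi_K(F,H)|^t\le B_t(K)^t\,|F|^t*|H|^t$, and we integrate.

Now let $G$ be discrete. Clearly $B_t(K)$ increases with $t$, and $B_1(K)=\sup K$. Testing on point masses gives $\sup K\le A_t(K)$. Hence $A_1(K)=\sup K\le A_t(K)$, and bilinear Riesz--Thorin interpolation yields $A_s(K)\le A_t(K)$ for $1\le s\le t$.

Lastly, fix $x\in G$ and $\phi\ge0$ with $\|\phi\|_t=1$. The functions $F(y):=\phi(y)^{1/2}$ and $H(z):=\phi(xz^{-1})^{1/2}$ are unit vectors in $\ell^{2t}$, so
\[
\sum_yK(y,y^{-1}x)\phi(y)=\Phi_K(F,H)(x)\le A_{2t}(K).
\]
Take the supremum over $\phi$ and $x$.
\end{proof}

This proves Theorem~\ref{T:basic}, Theorem~\ref{T:sharp}(iii) and the `only if' part of Theorem~\ref{T:pairs}.

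Following \cite{Ku08}, for $f\ge0$ we define $S(f):=\sum_{n\ge1}n^{-2}f^{*n}$. Since
\begin{equation}\label{E:14}
\sum_{m=1}^{n-1}\frac1{m^2(n-m)^2}\le\frac{8\zeta(2)}{n^2}\le\frac{14}{n^2},
\end{equation}
we have $S(f)*S(f)\le14S(f)$. Consequently $R:=\delta_e+S(f)$ satisfies $R*R\le16R$.

\subsection{The enlargement lemmas}

We shall build the reciprocal of the weight as a series. For functions $U,v\ge0$, define
\[
L_{U,v}(y,z):=\frac{U(y)v(z)+v(y)U(z)+v(y)v(z)}{v(yz)} .
\]
In our applications the numerator vanishes whenever the denominator does, and we then set $L_{U,v}(y,z):=0$. Suppose that $u=\sum_{k\ge0}v_k$ is finite and strictly positive, and put $U_k:=\sum_{j<k}v_j$. Then
\begin{equation}\label{E:convex}
K_{1/u}(y,z)=\sum_{k\ge0}\frac{v_k(yz)}{u(yz)}\,L_{U_k,v_k}(y,z).
\end{equation}
This is a convex combination whose coefficients depend only on $yz$. To bound $B_t(1/u)$, it is therefore enough to bound the numbers $B_t(L_{U_k,v_k})$ uniformly. They need not be summable.

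For the rest of this section, $G$ is countably infinite. For $f\ge0$, write
\[
[f]:=\sum_{x\in G}f(x)^{1/2}.
\]
Then $[f+g]\le[f]+[g]$, $[f*g]\le[f][g]$ and $\|f\|_1\le[f]^2$. Call $U$ \emph{admissible} if it is strictly positive and symmetric, and $[U]<1/2$.

The first lemma inserts prescribed values into the kernel. The second makes $A_t$ large while keeping control of $B_\sigma$ for a given $\sigma<t$. In both, $C$ is an absolute constant.

\begin{lemma}\label{L:first}
Let $U$ be admissible, let $\epsilon>0$, and let $\kappa=(\kappa_1,\dots,\kappa_N)$ have positive entries. There exist a strictly positive symmetric $v$ with $[v]<\epsilon$, and kernels $L',L''$ with $L_{U,v}=L'+L''$, such that:
\begin{enumerate}[\normalfont(i)]
\item $B_\infty(L')\le C$;
\item $A_{2t}(L'')\le C\|\kappa\|_{t'}$ for all $1\le t<\infty$;
\item for some $x\in G$ and some distinct $y_1,\dots,y_N\in G$,
\[
K_{1/(U+v)}(y_j,y_j^{-1}x)>\kappa_j/11\quad(1\le j\le N).
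\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:second}
Let $U$ be admissible, let $\epsilon,M>0$, and let $1<\sigma<t<\infty$. There exists a strictly positive symmetric $v$ with $[v]<\epsilon$ such that:
\begin{enumerate}[\normalfont(i)]
\item $B_\sigma(L_{U,v})\le C$;
\item $B_\infty(L_{U,v})<\infty$;
\item $A_t(1/(U+v))>M$.
\end{enumerate}
\end{lemma}

\subsection{Deduction of Theorem~\ref{T:pairs}}

\begin{proof}[Proof of the `if' part (assuming Lemmas~\ref{L:first} and \ref{L:second})]
Take a strictly positive symmetric $f$ with $[f]\le1/4$, and put $v_0:=S(f)$. Then $v_0$ is admissible and $B_\infty(1/v_0)\le14$. If one of $I,J$ is unbounded, then both equal $[1,\infty)$, and $w:=14/v_0$ works. So assume that $\alpha:=\sup I$ and $\beta:=\sup J$ are finite.

Let $\kappa^{(n)}$ consist of $N_n:=2^{n^2}$ equal entries. Their common value is $2^{-n}N_n^{-1/\beta'}$ if $\beta\in J$, and $nN_n^{-1/\beta'}$ if $\beta\notin J$. Then
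\begin{equation}\label{E:kappa}
\sum_n\|\kappa^{(n)}\|_{t'}<\infty\quad(t\in J),
\qquad
\|\kappa^{(n)}\|_{t'}\to\infty\quad(t\notin J).
\end{equation}
Choose also $1<\sigma_n<t_n$, both tending to $\alpha$, from above if $\alpha\in I$ and from below otherwise. Each $t\in I$ is eventually at most $\sigma_n$, and each $t\notin I$ is eventually at least $t_n$.

Define $v_1,v_2,\dots$ recursively, using $U=U_k$ at step $k$. For $k=2n-1$, apply Lemma~\ref{L:first} with $\kappa=\kappa^{(n)}$. For $k=2n$, apply Lemma~\ref{L:second} with $(\sigma,t,M)=(\sigma_n,t_n,n)$. In each lemma, conclusion (iii) is witnessed by strict inequalities involving finitely many values of $U+v$. Hence we can choose the successive values of $\epsilon$ so small that each $U_k$ with $k\ge1$ is admissible, and all these conclusions remain true with $u:=\sum_kv_k$ in place of $U+v$.

Set $w:=1/u$. Then $B_t(w)\ge\|\kappa^{(n)}\|_{t'}/11$ and $A_{t_n}(w)>n$ for all $n$. It follows that $J(w)\subset J$ and $I(w)\subset I$.

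For the reverse inclusions, write $L_{U_k,v_k}=L_k'+L_k''$. Here we use the decomposition of Lemma~\ref{L:first} if $k$ is odd, and take $L_k'':=0$ if $k$ is even. By \eqref{E:convex},
\[
K_w\le K'+\sum_kL_k'',
\quad\text{where}\quad
K'(y,z):=\sum_k\frac{v_k(yz)}{u(yz)}L_k'(y,z).
\]
Let $t\in I$. Then $B_t(L_k')$ is finite for every $k$ and at most $C$ for all large $k$, so $B_t(K')\le\sup_kB_t(L_k')<\infty$. Also $s:=\max\{1,t/2\}\in J$. By Lemma~\ref{L:basic} and \eqref{E:kappa},
\[
A_t(w)\le B_t(K')+\sum_kA_{2s}(L_k'')<\infty .
\]
If moreover $t\in J$, then likewise
\[
B_t(w)\le B_t(K')+\sum_kA_{2t}(L_k'')<\infty .
\]
Thus $I(w)=I$ and $J(w)=J$. Multiplying $w$ by $B_1(w)$ makes it submultiplicative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the enlargement lemmas}\label{S:lemmas}

\subsection{A decomposition of $L_{U,v}$}

To prove Lemma~\ref{L:first}, we cut down the quadratic term in a series $S(a)$. The following lemma shows that this affects only one part of the kernel. It holds on any locally compact group, and will be used again in \S\ref{S:lc}.

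\begin{lemma}\label{L:decomp}
Let $0\le U\le f$ and $R:=\delta_e+S(f)$. Let $a\ge0$ satisfy $R*a\le16a$ and $a*R\le16a$, and let $0\le b_0\le a*a$. Put
\[
b:=R*b_0*R,\qquad c:=\sum_{n\ge3}n^{-2}a^{*n},\qquad v:=a+b+c,
\]
all the series being assumed convergent, and let $D:=\{b_0<a*a\}$. Then $v\le2^{10}S(a)$, and $L_{U,v}=L'+L''$, where
\[
L''(y,z)=1_D(yz)\frac{a(y)a(z)}{v(yz)}
\]
and $B_\infty(L')$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
The numerator of $L'$ is
\begin{equation}\label{E:numerator}
U\otimes v+v\otimes U+a\otimes(b+c)+(b+c)\otimes v+1_{G\setminus D}(yz)\,a\otimes a .
\end{equation}
We must bound the corresponding convolutions by multiples of $v$.

Convolving any of $a,b,c$ with $R$, on either side, increases it by a factor of at most $16$. Hence $U*v+v*U\le32v$. Also $b\le2^8a*a$, so
\[
b+c\le2^{10}\sum_{n\ge2}n^{-2}a^{*n}
\quad\text{and}\quad v\le2^{10}S(a).
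\]
By \eqref{E:14}, each of $a*(b+c)$ and $(b+c)*v$ is therefore at most $14\cdot2^{20}c$. Finally, outside $D$ we have $a*a=b_0\le b$.
\end{proof}

For the remainder of this section, $G$ is countably infinite, $U$ is admissible, and $R:=\delta_e+S(U)$. Thus $R$ is strictly positive and symmetric, and
\[
U\le R,\qquad R*R\le16R,\qquad[R]\le2,\qquad\|R\|_1\le2 .
\]

\subsection{Proof of Lemma~\ref{L:first}}

The construction depends on a number $\tau>0$, a point $x$, and distinct points $y_1,\dots,y_N$, to be chosen in this order. Put $z_j:=y_j^{-1}x$, and define
\begin{gather*}
\mu:=\sum_{j=1}^N\kappa_j^{1/2}\bigl(\delta_{y_j}+\delta_{y_j^{-1}}+\delta_{z_j}+\delta_{z_j^{-1}}\bigr),
\qquad a:=\tau\,R*\mu*R,\\
\Theta:=R*(\delta_x+\delta_{x^{-1}})*R,
\qquad b_0:=\min\{a*a,\ \tau^2\Theta^{-1/2}\}.
\end{gather*}
Let $b,c,v,D,L',L''$ be as in Lemma~\ref{L:decomp}. Then $v$ is strictly positive and symmetric, and (i) holds. Note that $[\Theta]\le8$.

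On $D$ we have $v\ge b_0=\tau^2\Theta^{-1/2}$. So, for $F,H\ge0$,
\begin{align*}
\Phi_{L''}(F,H)
&\le\tau^{-2}\Theta^{1/2}\|aF\|_2\|aH\|_2\\
&\le\tau^{-2}\Theta^{1/2}\|a\|_{2t'}^2\|F\|_{2t}\|H\|_{2t}.
\end{align*}
Now $\|\Theta^{1/2}\|_{2t}\le[\Theta]\le8$, and $\|a\|_{2t'}\le4\tau\|\mu\|_{2t'}\le16\tau\|\kappa\|_{t'}^{1/2}$. This proves (ii).

We now choose the parameters. Whatever the points may be,
\[
[a]\le16\tau^{1/2}\sum_j\kappa_j^{1/4},\qquad
[v]\le32\sum_{n\ge1}[a]^n,\qquad
\|c\|_\infty\le\sum_{n\ge3}[a]^{2n}.
\]
Hence we can fix $\tau$, independently of the points, so that $[v]<\epsilon$ and $\|c\|_\infty\le\tau^2$. As $G$ is infinite and $U$ is summable, we can then fix $x$ with $U(x)\le\tau^2$.

By the symmetry of $R$, every $h\ge0$ satisfies
\[
(R*h*R)(x)=\sum_gh(g)(R*\delta_x*R)(g)\le\sum_gh(g)\Theta(g).
\]
Taking $h=b_0$ gives $b(x)\le\tau^2[\Theta]\le8\tau^2$. Taking $h=\tau\mu$ gives
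\[
a(x)\le2\tau\sum_j\kappa_j^{1/2}\bigl(\Theta(y_j)+\Theta(y_j^{-1}x)\bigr).
\]
Since $\Theta$ is summable, we can choose distinct $y_j$ for which this is at most $\tau^2$.

Altogether $(U+v)(x)\le11\tau^2$. On the other hand, $U+v>\tau\kappa_j^{1/2}$ at both $y_j$ and $z_j$. This proves (iii). \qed

\subsection{Construction for Lemma~\ref{L:second}}

Put $s:=\sigma'$. Fix an integer $N$ with $N^{1/\sigma-1/t}>48M$, and let $Q:=100N^2$. Given $g_1,\dots,g_Q\in G$, define symmetric probability distributions
\[
r:=\frac{R^s}{\|R^s\|_1},\qquad
\mu:=\frac1{2Q}\sum_{i=1}^Q(\delta_{g_i}+\delta_{g_i^{-1}}),\qquad
\nu_n:=(r*\mu*r)^{*n}.
\]
Here $R^s$ is the pointwise power. For $0<\tau\le1/11$, set
\[
d_n:=\frac{N\tau^n}{(N+n)^2}\quad(n\ge1),
\qquad
h:=\Bigl(\sum_{n\ge1}d_n\nu_n\Bigr)^{1/s}.
\]

Since $U^s*R^s\le(R*R)^s\le16^sR^s$, we have $U^s*h^s\le16^sh^s$, and similarly $h^s*U^s\le16^sh^s$. If $m\le n$, then $d_md_n/d_{m+n}\le4N/(N+m)^2$. As $\sum_{m\ge1}N/(N+m)^2\le1$, this gives $h^s*h^s\le8h^s$. Therefore
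\begin{equation}\label{E:40}
B_\sigma(L_{U,h})\le16+16+8=40 .
\end{equation}

The functional $f\mapsto\sum f^{1/(2s)}$ is subadditive, and submultiplicative under convolution. It is at most $[R]\le2$ at $r$, because $r\le R^s$, and it is at most $2Q$ at $\mu$. Hence $[h]\le\sum_{n\ge1}(8Q\tau^{1/(2s)})^n$. We fix $\tau$ so small that $[h]<\epsilon$ and $[U+h]<1/2$ for every choice of the $g_i$.

\subsection{Separation of the convolution powers}

The sets
\[
\Gamma_n:=\Bigl\{x\in G:\ U(x)^s+\sum_{m\ne n}d_m\nu_m(x)<d_n\nu_n(x)\Bigr\}
\]
are pairwise disjoint. In this subsection we regard summable functions as measures.

\begin{lemma}\label{L:separate}
The $g_i$ can be chosen so that $\nu_n(\Gamma_n)\ge5/6$ for $1\le n\le2N$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset G$ be finite, and put $\xi:=r(G\setminus\Lambda)+U^s(G\setminus\Lambda)$. A \emph{word of length $m\ge1$} is a formal product of $m$ factors $\lambda g_i^{\pm1}\lambda'$, with $\lambda,\lambda'\in\Lambda$. A word of length $0$ is an element of $\Lambda$.

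Consider the equations in $g_1,\dots,g_Q$ that equate a word of length $n\le2N$, having $n$ distinct indices $i$, to a shorter word. There are finitely many of them. In each one, some unknown occurs exactly once, and so is determined by the others. Thus, for a finite set $\Omega\subset G$, each equation has at most $|\Omega|^{Q-1}$ solutions in $\Omega^Q$. Taking $\Omega$ large, we find $g_1,\dots,g_Q$ satisfying none of the equations.

Let $n\le2N$, and let $T_n$ be the set of values of the words of length less than $n$. The measure $\nu_n$ is the law of a product of $n$ independent factors $\lambda g_i^{\pm1}\lambda'$, where $\lambda,\lambda'$ have law $r$. This product can lie in $T_n$ only if two indices coincide or some $\lambda$ or $\lambda'$ lies outside $\Lambda$. Hence
\[
\nu_n(T_n)\le\binom n2\frac1Q+2n\xi\le\frac1{50}+2n\xi .
\]
Also $U^s(G\setminus T_n)\le\xi$, and $\nu_m(G\setminus T_n)\le2m\xi$ for $m<n$. Outside $\Gamma_n$ we have $d_n\nu_n\le U^s+\sum_{m\ne n}d_m\nu_m$, so
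\[
\nu_n\bigl(G\setminus(\Gamma_n\cup T_n)\bigr)
\le\frac{n^2\xi}{d_n}+\sum_{m>n}\frac{d_m}{d_n}
\le\frac{n^2\xi}{d_n}+\frac1{10}.
\]
As $1/50+1/10<1/6$, it suffices to take $\Lambda$ large enough at the outset.
\end{proof}

\subsection{Estimate for $A_t(1/(U+h))$}

Fix the $g_i$ as in Lemma~\ref{L:separate}. Write $K:=K_{1/(U+h)}$, and set
\[
F:=\sum_{n=1}^N1_{\Gamma_n}\nu_n^{1/t},
\qquad
H:=\sum_{n=1}^{2N}1_{\Gamma_n}\nu_n^{1/t'}.
\]
Then $\|F\|_t^2\|H\|_{t'}\le2N^{1+1/t}$. On $\Gamma_n$ we have
\[
(d_n\nu_n)^{1/s}\le U+h\le3(d_n\nu_n)^{1/s}.
\]
Let $m,n\le N$, and suppose that
\begin{equation}\label{E:good}
y\in\Gamma_m,\qquad z\in\Gamma_n,\qquad yz\in\Gamma_{m+n}.
\end{equation}
The ratio $\theta:=\nu_m(y)\nu_n(z)/\nu_{m+n}(yz)$ is at most $1$. Also $1/s<1/t'$ and $d_md_n/d_{m+n}\ge1/(4N)$. Hence $K(y,z)\ge N^{-1/s}\theta^{1/t'}/12$, that is,
\[
K(y,z)F(y)F(z)H(yz)\ge\frac{N^{-1/s}}{12}\,\nu_m(y)\nu_n(z).
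\]
By Lemma~\ref{L:separate}, the pairs satisfying \eqref{E:good} have $\nu_m\otimes\nu_n$-measure at least $1/2$. Summing over these pairs and over $m,n$, we get
\[
\sum_x\Phi_K(F,F)(x)H(x)\ge N^{2-1/s}/24.
\]
Consequently
\begin{equation}\label{E:large}
A_t(1/(U+h))\ge N^{1/\sigma-1/t}/48>M .
\end{equation}

\subsection{Conclusion of the proof of Lemma~\ref{L:second}}

Let $T:=S(U+h)$ and $v:=h+\eta T$, where $0<\eta\le1$. If $\eta$ is small enough, then $[v]<\epsilon$, and (iii) follows from \eqref{E:large}. Since $U+h\le T$, we have
\[
L_{U,v}\le L_{U,h}+3K_{1/T}
\quad\text{and}\quad
L_{U,v}\le4\eta^{-1}K_{1/T}.
\]
As $B_\infty(1/T)\le14$, the first inequality and \eqref{E:40} give (i), and the second gives (ii). \qed

This completes the proofs of Theorem~\ref{T:pairs} and Theorem~\ref{T:sharp}(i).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An increasing weight on the integers}\label{S:integers}

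Here we prove Theorem~\ref{T:sharp}(ii). We use the one-sided bracket $\br n:=1+\max\{n,0\}$, which satisfies $\br{m+n}\le\br m\br n$.

\subsection{Construction of $w$}

For $k\ge1$, put
\[
Y_k:=2^{4^k},\qquad X_k:=Y_k^3,\qquad\kappa_k:=k^{-1/q}.
\]
Define increasing functions on $\ZZ$ by
\begin{align*}
h_k(n)&:=\kappa_kY_k^6\br{Y_k-n}^{-3},\\
g_k(n)&:=\min\Bigl\{Y_k^6,\ \max\Bigl\{\br n^3,\ \max_{j\le k,\ Y_j\le2n}h_j(n)\Bigr\}\Bigr\},\\
\alpha_k(x)&:=Y_k^6\min\{\br{x-Y_k},\,Y_k\}^3,\\
\beta_k(x)&:=X_k^6Y_k^6/g_k(X_k-x).
\end{align*}
Empty maxima are ignored. Let $w$ be the even weight given for $x\ge0$ by
\begin{equation}\label{E:wdef}
w(x):=\max\Bigl\{\br x^6,\ \max_{Y_k\le x}\alpha_k(x),\ \max_{X_k\le2x}\beta_k(x)\Bigr\}.
\end{equation}
It is increasing on $\ZZ^+$. We have
\begin{equation}\label{E:sizes}
\alpha_k\le Y_k^9
\quad\text{and}\quad
X_k^6\le\beta_k\le X_k^8=Y_{k+1}^6 .
\end{equation}
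As $X_1/2\ge2^8$, it follows that $\br x^6\le w(x)\le\br x^9$ for $x\ge0$.

\subsection{Estimate for $B_p(w)$}

Let $j\le k$. From \eqref{E:wdef} and \eqref{E:sizes} we read off $w(Y_j)=\br{Y_j}^6\le2Y_j^6$ and $w(X_k-Y_j)=\beta_k(X_k-Y_j)$. Since $w(X_k)\ge\beta_k(X_k)$ and $g_k(0)=1$,
\[
K_w(Y_j,X_k-Y_j)\ge\frac{g_k(Y_j)}{2Y_j^6}\ge\frac{\kappa_j}2 .
\]
Hence $B_p(w)^q\ge2^{-q}\sum_{j\le k}1/j$ for every $k$, and $B_p(w)=\infty$.

\subsection{Estimate for $A_{2t}(w)$}

Let $E$ be the kernel with $E(Y_j,X_k-Y_j):=\kappa_j$ for $j\le k$, and zero elsewhere.

\begin{lemma}\label{L:pointwise}
For $0\le y\le z$,
\[
K_w(y,z)\lesssim\br y^{-2}+\sum_{l,m\in\ZZ}\frac{E(y-l,z-m)}{(1+\max\{|l|,|m|\})^3}.
\]
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{E:aux}
\begin{aligned}
\alpha_k(n)&\lesssim w(n)&&(n\ge Y_k/4),\\
\beta_k(n)&\lesssim w(n)&&(n\ge X_k/4),\\
h_j(n)&\lesssim g_k(n)&&(n\ge Y_j/4,\ j\le k).
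\end{aligned}
\end{equation}
Indeed, these hold by definition for $n\ge Y_k$, $n\ge X_k/2$ and $n\ge Y_j/2$ respectively. Below these thresholds, we have $\alpha_k(n)=Y_k^6$, $\beta_k(n)=X_k^6$ and $h_j(n)\le8Y_j^3$.

Let $x:=y+z$, so that $z\ge x/2$. If the maximum in \eqref{E:wdef} is attained by $\br x^6$ or by some $\alpha_k(x)$, then $w(x)\lesssim\br y^3w(z)$, whence $K_w(y,z)\lesssim\br y^{-3}$.

Otherwise $w(x)=\beta_k(x)$ with $x\ge X_k/2$. Put $n:=X_k-x$. By \eqref{E:aux},
\[
K_w(y,z)\lesssim\frac{g_k(n+y)}{g_k(n)\,w(y)} .
\]
We are done if $g_k(n+y)\lesssim\br y^3g_k(n)$. This holds if $g_k(n)=Y_k^6$, so we may assume that $g_k(n)\ge\br n^3$. It then also holds if $g_k(n+y)\le\br{n+y}^3$. So we may assume that $g_k(n+y)\le h_j(n+y)$ for some $j\le k$ with $n+y\ge Y_j/2$. Since $h_j(n+y)\le\br y^3h_j(n)$, the case $n\ge Y_j/4$ is covered by \eqref{E:aux}. We are left with the situation where
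\[
y>Y_j/4
\quad\text{and}\quad
K_w(y,z)\lesssim\frac{\kappa_jY_j^6}{\br{Y_j-n-y}^3\br n^3\,w(y)} .
\]

If $y\ge2Y_j$, then $w(y)\ge\max\{Y_j^9,\br y^6\}\ge Y_j^6\br y^2$, so $K_w(y,z)\lesssim\br y^{-2}$.

If $y<2Y_j$, put $l:=y-Y_j$ and $m:=z-(X_k-Y_j)=Y_j-n-y$. Then $w(y)\gtrsim\alpha_j(y)=Y_j^6\br l^3$, so
\[
K_w(y,z)\lesssim\frac{E(y-l,z-m)}{(\br l\br m\br n)^3}.
\]
Finally $l+m+n=0$, which forces $\br l\br m\br n\ge1+\max\{|l|,|m|\}$.
\end{proof}

Let $1\le t<p$, so that $\|\kappa\|_{t'}<\infty$. The function $\Phi_E(F,H)$ is supported on the points $X_k$, and
\[
|\Phi_E(F,H)(X_k)|\le\|\kappa\|_{t'}\|F\|_{2t}\|H1_{[X_k/2,X_k]}\|_{2t}.
\]
These intervals are disjoint, so $A_{2t}(E)\le\|\kappa\|_{t'}$. The translates of $E$ have the same norm, and their coefficients in Lemma~\ref{L:pointwise} are summable. The kernel $(1+|y|)^{-2}$ has finite $B_\infty$. Hence the part of $K_w$ on $0\le y\le z$ has finite $A_{2t}$.

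By symmetry, this deals with all pairs $y,z$ of the same sign. If $y,z$ have opposite signs, then monotonicity gives
\begin{equation}\label{E:opposite}
K_w(y,z)\le1/w(y)+1/w(z),
\end{equation}
and the right-hand side has finite $B_\infty$. Thus $A_{2t}(w)<\infty$ for all $1\le t<p$. By Lemma~\ref{L:basic}, this proves Theorem~\ref{T:sharp}(ii). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Locally compact groups}\label{S:lc}

Let $G$ and $p$ be as in Theorem~\ref{T:all}. We shall construct a strictly positive, continuous, symmetric $u\in L^1\cap L^\infty$ such that, with $w:=u^{-1/q}$:
\begin{enumerate}[\normalfont(a)]
\item $(u*u)/u$ is unbounded;
\item $A_p(w)<\infty$;
\item $u(y)u(z)\lesssim u(yz)$.
\end{enumerate}
Since $(u*u)/u$ is continuous, (a) gives $B_p(w)=\infty$. By (c), a constant multiple of $w$ is submultiplicative. So this will prove the theorem.

Fix a symmetric $\nu\in C_c(G)$ with $\nu\ge0$, $\nu(e)>0$ and $\int\nu=1$. Put $V:=\supp\nu$ and $\nu_n:=\nu^{*n}$, so that $\nu_n\le\|\nu\|_\infty$. As $V\subset\{\nu>0\}^2$, the function $\nu_4$ is strictly positive on the compact set $V^2$. Hence there is $C_0\ge1$ such that
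\begin{equation}\label{E:harnack}
\nu_n(y)\le C_0\,\nu_{n+3}(gy)\quad(g\in V,\ y\in G)
\end{equation}
for $n=1$. Convolving on the right, we obtain \eqref{E:harnack} for all $n\ge1$.

\subsection{Compactly generated groups}

Suppose that $G$ is compactly generated, and choose $\nu$ so that $V$ generates $G$. We transplant a counterexample from the positive integers to $G$ by means of the powers $\nu_n$.

\subsubsection*{Construction of $u$}
Let $|x|$ be the least $n\ge1$ with $x\in V^n$. This function is unbounded. For $s>0$, put
\[
\psi_x(s):=\log\sum_{n\ge1}e^{-sn}\nu_n(x),
\qquad
\pi_{x,s}(n):=e^{-\psi_x(s)-sn}\nu_n(x).
\]
Then $\pi_{x,s}$ is a probability distribution on $\{n\ge|x|\}$, with mean $-\psi_x'(s)$ and variance $\psi_x''(s)$. By \eqref{E:harnack}, $\nu_{3|x|+1}(x)\ge C_0^{-|x|}\nu(e)$, so $\psi_x(1/2)-\psi_x(1)\lesssim|x|$. Convexity now gives
\[
|x|\le-\psi_x'(s)\lesssim|x|\quad(s\ge1),
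\qquad\text{and hence}\qquad
\int_1^2\psi_x''(s)\,ds\lesssim|x| .
\]
By Fatou's lemma, there exist $s\in[1,2]$ and points $x_k$ with $|x_k|\to\infty$ and $\psi_{x_k}''(s)\lesssim|x_k|$. Let $\pi_k:=\pi_{x_k,s}$, and let $X_k$ be its mean. Then $\pi_k$ has variance $\lesssim X_k$, and is supported on integers $n\gtrsim X_k$. Passing to a subsequence, we may assume that $X_{k+1}\ge10X_k$.

Put $\eta:=1/(4p)$, and for $n\ge1$ define
\[
\phi(n):=\min\Bigl\{1,\ \inf_k\frac{4(X_k+(n-X_k)^2)}{X_k^2}\Bigr\},
\qquad d_n:=n^{\eta-2}\phi(n).
\]
The $k$-th term of the infimum is less than $1$ only if $|n-X_k|<X_k/2$, and these intervals are disjoint. Finally, set
\[
c_n:=e^{-sn}d_n,\qquad u:=\sum_{n\ge1}c_n\nu_n .
\]

\subsubsection*{Proof of \textup{(a)}}
We have $\phi\gtrsim1$ on $[X_k/4,\,17X_k/20]$. So, for large $k$ and $|n-X_k|\le X_k/10$,
\[
(d*d)_n\ge\sum_{X_k/4\le m\le X_k/2}d_md_{n-m}\gtrsim X_k^{2\eta-3}.
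\]
By Chebyshev's inequality, these $n$ carry at least half the mass of $\pi_k$ when $k$ is large. The bounds on the variance and support of $\pi_k$ also give $\sum_n\pi_k(n)d_n\lesssim X_k^{\eta-3}$. Therefore
\[
\frac{(u*u)(x_k)}{u(x_k)}=\frac{\sum_n\pi_k(n)(d*d)_n}{\sum_n\pi_k(n)d_n}\gtrsim X_k^\eta\to\infty .
\]

\subsubsection*{Proof of \textup{(b)}}
Consider the kernel on the group $\ZZ$ given by
\[
K_0(m,n):=\Bigl(\frac{c_mc_n}{c_{m+n}}\Bigr)^{1/q}=\Bigl(\frac{d_md_n}{d_{m+n}}\Bigr)^{1/q}\quad(m,n\ge1),
\]
and zero elsewhere. We first show that $A_p(K_0)<\infty$.

If $m\le n$, then $K_0(m,n)^q\le4m^{\eta-2}\phi(n)/\phi(m+n)$. Either $\phi(m+n)=1$, or there is $k$ with $m,n\le2X_k$ and
\[
\frac{\phi(n)}{\phi(m+n)}\le2+\frac{2m^2}{X_k+(m+n-X_k)^2}.
\]
Writing $E_k(N):=X_k^{\eta/q}(X_k+(N-X_k)^2)^{-1/q}$, we obtain, for $m,n\ge1$,
\[
K_0(m,n)\lesssim m^{(\eta-2)/q}+n^{(\eta-2)/q}+\sum_k1_{\{m,n\le2X_k\}}E_k(m+n).
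\]
The first two kernels have finite $B_p$. By Young and H\"older, the $k$-th kernel in the sum has $A_p$ at most
\[
\begin{cases}
\|E_k\|_q\lesssim X_k^{(\eta-1/2)/q},&p\le2,\\[2pt]
(2X_k)^{1-2/p}\|E_k\|_p\lesssim X_k^{\eta/q-1/(2p)},&p\ge2.
\end{cases}
\]
Both exponents are negative, so $A_p(K_0)<\infty$.

Now let $f=uF$ and $g=uH$ be non-negative, and put
\[
\alpha_m:=\Bigl(c_m\int F^p\nu_m\Bigr)^{1/p},\qquad
\beta_n:=\Bigl(c_n\int H^p\nu_n\Bigr)^{1/p}.
\]
As $w^p=u^{1-p}$, we have $\|\alpha\|_p=\|f\|_{p,w}$ and $\|\beta\|_p=\|g\|_{p,w}$. Write $(F\nu_m)*(H\nu_n)=\Psi_{m,n}\nu_{m+n}$. H\"older's inequality gives $\Psi_{m,n}^p\nu_{m+n}\le(F^p\nu_m)*(H^p\nu_n)$, so
\[
\|\Psi_{m,n}\|_{L^p(\nu_{m+n}\,dx)}\le(c_mc_n)^{-1/p}\alpha_m\beta_n .
\]
Further, $f*g=\sum_Nc_N\nu_N\Psi_N$, where $\Psi_N:=\sum_{m+n=N}(c_mc_n/c_N)\Psi_{m,n}$. By H\"older again, $(f*g)^pu^{1-p}\le\sum_Nc_N\nu_N\Psi_N^p$. Integrating and using Minkowski's inequality, we find that
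\[
\|f*g\|_{p,w}^p\le\sum_N\Bigl(\sum_{m+n=N}K_0(m,n)\alpha_m\beta_n\Bigr)^p .
\]
Hence $A_p(w)\le A_p(K_0)<\infty$.

\subsubsection*{Proof of \textup{(c)}}
We adapt the classical first-entrance argument for Green functions. As $K_0$ is bounded, $c_mc_n\lesssim c_{m+n}$. As $\phi(n+j)\le2(1+j^2)\phi(n)$, we also have $\sum_{m>i}c_m\lesssim c_{i+1}$.

Fix $y,z\in G$. Consider the right random walk started at $e$ with step density $\nu$. For $i\ge0$, let $\omega_i$ be the distribution of its position at time $i$, restricted to the event that its first visit to $yV$ occurs at that time. Then
\begin{equation}\label{E:entrance}
\sum_{0\le i<N}\int\nu_{N-i}(g^{-1}x)\,d\omega_i(g)\le\nu_N(x)\quad(x\in G,\ N\ge1).
\end{equation}
Equality holds for $x=y$, because a path that reaches $y$ at time $N$ lies in $yV$ at time $N-1$. Hence $\nu_N(y)\lesssim\sum_{i<N}\omega_i(G)$, and so $u(y)\lesssim\sum_{i\ge0}c_{i+1}\omega_i(G)$.

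If $g\in yV$, then \eqref{E:harnack} gives $\nu_n(z)\le C_0\nu_{n+3}(g^{-1}yz)$. Also $c_{i+1}c_n\lesssim c_{i+n+3}$. By \eqref{E:entrance},
\[
u(y)u(z)\lesssim\sum_{i\ge0}\sum_{n\ge1}c_{i+n+3}\int\nu_{n+3}(g^{-1}yz)\,d\omega_i(g)\le u(yz).
\]

\subsection{Groups that are not compactly generated}

In this case we return to successive enlargements. Implied constants will depend only on $\nu$.

Let $\mathcal M$ be the set of continuous symmetric functions $f\ge0$ in $L^1\cap L^\infty$ such that $f(y)\le8C_0f(gy)$ for all $g\in V$ and $y\in G$. This inequality is preserved by sums, by minima, and by convolution on the right with non-negative functions. By \eqref{E:harnack}, $\rho:=\sum_n2^{-n}\nu_n\in\mathcal M$. If $f_1,f_2\in\mathcal M$, then
\begin{equation}\label{E:moderate}
f_1(y)f_2(z)\lesssim\int_Vf_1(yg)f_2(g^{-1}z)\,dg\le(f_1*f_2)(yz).
\end{equation}
Taking $z=y^{-1}$ shows that $\|f\|_\infty\lesssim\|f\|_2$ for $f\in\mathcal M$.

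Let $\mathcal M_0$ consist of the members of $\mathcal M$ that are supported in a compactly generated open subgroup.

\begin{lemma}\label{L:third}
Suppose that $G$ is not compactly generated. Let $U\in\mathcal M_0$ with $\|U\|_1<1/2$, let $\Omega\subset G$ be compact, and let $\epsilon>0$. There exist $v\in\mathcal M_0$ and kernels $L',L''$ with $L_{U,v}=L'+L''$ such that:
\begin{enumerate}[\normalfont(i)]
\item $v>0$ on $\Omega$, and $\|v\|_1+\|v\|_\infty<\epsilon$;
\item $L_{U,v}\lesssim1$ and $B_\infty(L')\lesssim1$;
\item $A_p((L'')^{1/q})<\epsilon$;
\item $0<(U+v)(x)<\epsilon\,(v*v)(x)$ for some $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $x$ with $U(x)=0$. Choose a symmetric $\psi\ge0$ in $C_c(G)$ such that the open subgroup $G_0$ generated by $\{\psi>0\}$ contains $V$, $\Omega$, $x$ and $\supp U$. Scale $\psi$ so that $f:=U+\rho*\psi*\rho$ has $\|f\|_1<1/2$. Put $T:=S(f)$ and $R:=\delta_e+T$. Then $T\in\mathcal M$, $\|T\|_1\le1$ and $\{T>0\}=G_0$. By \eqref{E:moderate}, $T(y)T(g)\lesssim T(yg)$.

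Since $G$ is not compactly generated, $G_0$ has infinitely many double cosets. Given $N$, we can therefore choose $y_1,\dots,y_N\notin G_0$ such that the sets $W_j:=G_0\{y_j,y_j^{-1}\}G_0$ are disjoint. Take symmetric $\psi_j\ge0$ in $C_c(W_j)$ such that $\mu_j:=T*\psi_j*T$ has $\|\mu_j\|_2=1$. Then $\mu_j\in\mathcal M$, it is supported in $W_j$, and $\mu_j(yg)\gtrsim\mu_j(y)T(g)$. As $\mu_j$ is symmetric, it follows that
\begin{equation}\label{E:muj}
T\lesssim\mu_j*\mu_j\le1 .
\end{equation}

Fix $\theta$ with $\gamma q<\theta<1$. For $\tau>0$, let $a:=\tau\sum_j\mu_j$ and
\[
b_0:=\begin{cases}
\min\{a*a,\ \tau^2N^\theta\}&\text{on }G_0,\\
a*a&\text{off }G_0.
\end{cases}
\]
Since $T*T\le14T$, Lemma~\ref{L:decomp} applies. Let $b,c,v,D,L',L''$ be as defined there. For small $\tau$, the functions $a,b,c,v$ lie in $\mathcal M_0$. By \eqref{E:muj}, $v>0$ on $G_0$, and so (i) holds for small $\tau$.

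We have $B_\infty(L')\lesssim1$. Applying \eqref{E:moderate} to each term of \eqref{E:numerator}, and then the convolution bounds from the proof of Lemma~\ref{L:decomp}, we also get $L'\lesssim1$.

On $D$, which is a subset of $G_0$, we have $v\ge\tau^2N^\theta$. If $y\in W_i$, $z\in W_j$ and $yz\in G_0$, then $i=j$. Hence
\[
L''\le N^{-\theta}\sum_j\mu_j\otimes\mu_j\lesssim1,
\]
which completes (ii). By \eqref{E:muj}, each kernel $(\mu_j\otimes\mu_j)^{1/q}$ has $A_p\le B_p\le1$. Thus
\[
\|\Phi_{(L'')^{1/q}}(F,H)\|_p
\le N^{-\theta/q}\sum_j\|F1_{W_j}\|_p\|H1_{W_j}\|_p
\le N^{\gamma-\theta/q}\|F\|_p\|H\|_p ,
\]
so (iii) holds for large $N$.

Finally, $U(x)=a(x)=0$. Also $b(x)\le4\tau^2N^\theta$, because $R$ is symmetric, is supported in $G_0$ and has mass at most $2$. For fixed $N$ and small $\tau$, we have $c(x)\le\tau^2$. On the other hand, $(v*v)(x)\gtrsim\tau^2NT(x)$ by \eqref{E:muj}. Since $T(x)>0$ does not depend on $N$, we obtain (iv) by taking first $N$ large and then $\tau$ small.
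\end{proof}

Apply Lemma~\ref{L:third} repeatedly, with $U=U_k=\sum_{j<k}v_j$, with compact sets $\Omega_k$ that cover $G$, and with $\epsilon_k\le2^{-k-2}$ $(k\ge0)$. This yields $v_k$, $L_k'$, $L_k''$ and points $x_k$. The sum $u:=\sum_kv_k$ is strictly positive, continuous, symmetric, bounded and integrable.

If $\epsilon_k$ decreases fast enough, then $u(x_k)\le2(U_k+v_k)(x_k)$ for all $k$, so (iv) gives (a). Property (c) follows from (ii) and \eqref{E:convex}. Since $K_w=(K_{1/u})^{1/q}$, formula \eqref{E:convex} also gives
\[
A_p(w)\le\sup_kB_\infty(L_k')^{1/q}+\sum_kA_p\bigl((L_k'')^{1/q}\bigr)<\infty,
\]
which is (b). This completes the proof of Theorem~\ref{T:all}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{S:conclusion}

\subsection{The remaining groups}

On a compact group, every continuous weight has $B_p(w)<\infty$. On a locally compact group that is not $\sigma$-compact, no weight has $B_p(w)<\infty$ \cite[Theorem~1.1]{Ku08}. So Theorem~\ref{T:all} covers every group on which the question has content for continuous weights.

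Infinite compact groups do carry discontinuous counterexamples (compare the example on the circle in \cite[\S3]{Ku08}). Take any essentially unbounded $w\ge1$ in $L^{\max\{p,q\}}(G)$. The inequalities of Young and H\"older give $A_p(w)<\infty$. But $w^{-q}*w^{-q}$ is continuous and strictly positive, so $B_p(w)=\infty$. Thus, among $\sigma$-compact groups, Wermer's condition is necessary for all weights exactly when $G$ is finite. It is necessary for all continuous weights exactly when $G$ is compact.

We have established the threshold $2p$ only for discrete groups. We do not know whether it holds for continuous submultiplicative weights on every non-compact $G$.

\subsection{Which $\ell^r$-conditions are necessary?}

In \cite[\S4.2]{MR26}, the $\ell^q$-norm in $B_p(w)$ is replaced by the $\ell^r$-norm. It is shown there that, on $\ZZ$, the resulting condition is sufficient for $\ell^p(\ZZ,w)$ to be an algebra exactly when $r\le q$, and that in this range it is not necessary.

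For $r>1$, the condition reads $B_{r'}(w)<\infty$. Combine Lemma~\ref{L:basic} with Theorem~\ref{T:pairs} for $I=[1,p]$ and $J=[1,\max\{1,p/2\}]$. We see that, on every countably infinite group, the condition is necessary exactly when $1/r\le\gamma$. That is, $r=\infty$ if $p\le2$, and $r\ge p/(p-2)$ if $p>2$.

\subsection{How fast can Wermer's quotient grow?}

For increasing weights on $\ZZ$, the failure also has an optimal rate.

\begin{theorem}\label{T:rate}
Let $1<p<\infty$, and let $w$ be an even weight on $\ZZ$, increasing on $\ZZ^+$, with $A_p(w)<\infty$. Then
\[
\|K_w(\cdot,x-\cdot)\|_q=O\bigl(|x|^{\min\{1/p,1/q\}}\bigr)\quad(|x|\to\infty).
\]
For some such weight, $O$ cannot be replaced by $o$.
\end{theorem}

\begin{proof}
Note that $\min\{1/p,1/q\}=1/q-\gamma$, and let $x\ge0$. By Lemma~\ref{L:basic} and H\"older's inequality, the terms with $0\le y\le x$ contribute at most $A_p(w)(x+1)^{1/q-\gamma}$ to the norm. By \eqref{E:opposite}, the others contribute at most $2\|1/w\|_q$. This is finite for every even weight on $\ZZ$ with $A_p(w)<\infty$ \cite[Theorem~3.2]{Ku09}.

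For the example, let $X_k:=10^k$ and $\psi_k(n):=(1+|n|)^2+X_k^{-\gamma}(1+|n|)^4$ for $k\ge1$. Put
\[
\phi(x):=\max\Bigl\{1,\ \sup_k\frac{\psi_k(X_k/2)}{\psi_k(x-X_k)}\Bigr\},
\qquad
w(x):=16^{|x|}(1+|x|)^4\phi(|x|).
\]
As $\phi(x)\le16\phi(x+1)$, the weight is increasing on $\ZZ^+$. By \eqref{E:opposite} and symmetry, it suffices to estimate $K_w(y,z)$ for $0\le y\le z$. Let $x:=y+z$. If $\phi(x)=1$, then $K_w(y,z)\lesssim(1+y)^{-4}$. Otherwise $|x-X_k|<X_k/2$ for some $k$, so $z\in Z_k:=[X_k/4,3X_k/2]$. Since $\psi_k(z-X_k)\lesssim\psi_k(x-X_k)+\psi_k(y)$, we then have
\[
K_w(y,z)\lesssim\frac{\psi_k(z-X_k)}{(1+y)^4\psi_k(x-X_k)}
\lesssim\frac1{(1+y)^2}+\frac{X_k^{-\gamma}}{(1+|x-X_k|)^2}.
\]
By H\"older's inequality, the last term, restricted to $z\in Z_k$, maps $(F,H)$ to a function that is $\lesssim(1+|x-X_k|)^{-2}\|F\|_p\|H1_{Z_k}\|_p$. The intervals $Z_k$ are disjoint, and so are the corresponding ranges of $x$. Hence $A_p(w)<\infty$.

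Finally, $\phi(X_k)\gtrsim X_k^{4-\gamma}$, whereas $\phi\lesssim1$ on $[X_k/3,2X_k/3]$. Thus $K_w(y,X_k-y)\gtrsim X_k^{-\gamma}$ for $y$ in this interval, and $\|K_w(\cdot,X_k-\cdot)\|_q\gtrsim X_k^{1/q-\gamma}$.
\end{proof}

\section*{AI tools declaration}

The proofs and the text of this paper were produced by an AI model.

\end{document}
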